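\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Type I Seesaw Mechanism: a Lower Bound on Lepton Flavour Violation and New Limits on Higgs Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\begin{abstract}
In the type I seesaw model with two right-handed neutrinos, muon experiments limit the neutrino Yukawa coupling $y$ only if the CP phases cannot cancel the $\mu-e$ amplitude. We compute in closed form the minimum of this amplitude over all phases, and we bound it from below at fixed Dirac phase. The cancellation known for the inverted hierarchy is now impossible throughout the $3\sigma$ ranges of the oscillation parameters, whatever the phases. For any Majorana phase and any oscillation parameters in their $2\sigma$ ranges, we obtain $y<0.017$ (normal hierarchy) and $y<0.015$ (inverted hierarchy) at a seesaw scale of 100 GeV. The branching ratio of $h\to\nu N$ is then below 2.2\% for heavy neutrino masses above 100 GeV, and below 4.1\% for masses above $M_W$. For large masses, the total deviation from unitarity of the lepton mixing matrix is below $2.0\times10^{-4}$ and $1.6\times10^{-4}$ for the two hierarchies.
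\end{abstract}

\section{Introduction}

The Higgs boson observed at the Large Hadron Collider has a predicted width of only 4 MeV in the Standard Model (SM), so its decays are sensitive to new Yukawa couplings at the percent level. Neutrino oscillations give a reason to look for such couplings. In the type I seesaw mechanism \cite{seesaw}, two singlet fermions $N_{1,2}$ are enough to explain the light neutrino masses. If they are lighter than the Higgs boson, they appear in the decay $h\to\nu N$ \cite{Pilaftsis,Chen,Dev,Cely}.

In this minimal model the flavour structure of large Yukawa couplings is fixed by the light neutrino masses and mixing matrix \cite{Raidal,Gavela,Ibarra}. The Higgs decay is therefore tied to $\mu-e$ transitions. Molinaro \cite{Molinaro}, building on \cite{Cely,Ibarra,Dinh}, used $\mu\to e\gamma$ to estimate $y\lesssim0.026$ for heavy masses of 100 GeV and best fit oscillation parameters, and found room for ${\rm BR}(h\to\nu N)\approx10\%$. That estimate did not hold for all CP phases: for a light spectrum with inverted hierarchy (IH), as opposed to normal hierarchy (NH), the $\mu-e$ amplitude could vanish \cite{Ibarra,Molinaro}.

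The allowed flavour ratios have also been studied through analytic approximations and numerical scans \cite{Ruchayskiy,Caputo,Bondarenko,Drewes}, and the limits from muon data were revisited in \cite{DasOkada,Penedo}. The reference limits on the total heavy neutrino mixing, still in use \cite{Okawa}, come from the global fit of Blennow {\it et al.} \cite{Blennow}. At 95\% confidence level (CL) they read
\begin{equation}
{\rm Tr}\,\eta<2.9\times10^{-4}\quad{\rm (NH)}\,,\qquad
{\rm Tr}\,\eta<6.0\times10^{-4}\quad{\rm (IH)}\,,
\label{old}
\end{equation}
where $\eta$ measures the non-unitarity of the lepton mixing matrix. This fit uses the $\mu\to e\gamma$ rate in the limit of large masses, so it does not cover the range in which $h\to\nu N$ is open.

In the following we solve the minimisation over the phases analytically. We show that current oscillation data imply a strictly positive lower bound on the $\mu-e$ amplitude at given $y$. We then derive limits on $y$, on ${\rm Tr}\,\eta$ and on $h\to\nu N$. The loop amplitudes, and the observation that $\mu-e$ conversion has a larger rate than $\mu\to e\gamma$ near 100 GeV, are taken from \cite{Alonso}. To our knowledge, eqs.~(\ref{NHmin}), (\ref{NHdelta}), (\ref{IHmin}) and (\ref{IHdelta}) and the resulting limits are new. All numbers come from evaluating the formulae given here, with no scan or fit.

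The limits are collected in Table~\ref{tab2}.

\section{Phase-independent constraints on the seesaw parameter space}

Let $\Theta_{\ell k}$, called $(RV)_{\ell k}$ in \cite{Molinaro}, be the mixing of $\nu_{\ell L}$ with the Majorana neutrino $N_k$ of mass $M_k\geq M_W$. We work at leading order in $\Theta$ and define
\begin{equation}
\vartheta_k^2=\sum_\ell|\Theta_{\ell k}|^2\,,\qquad
\vartheta^2=\vartheta_1^2+\vartheta_2^2=2\,{\rm Tr}\,\eta\,,\qquad
y^2v^2=\sum_kM_k^2\,\vartheta_k^2\,,
\end{equation}
with $v=174$ GeV. For a pseudo-Dirac pair, $y$ is the Yukawa eigenvalue used in \cite{Molinaro}.

One light neutrino is massless. The others have masses $m_i<m_j$, with $(i,j)=(2,3)$ for NH and $(1,2)$ for IH. We set
\begin{equation}
\bar m=m_i+m_j\,,\qquad a=\sqrt{m_j/\bar m}\,,\qquad b=\sqrt{m_i/\bar m}\,,\qquad
\rho=\Delta m^2_{21}/m_j^2\,,
\end{equation}
so that $b/a=\rho^{1/4}$ for NH and $b/a=(1-\rho)^{1/4}$ for IH. From the columns $U_{i,j}$ of the neutrino mixing matrix we form the unit vectors $u_\pm=b\,U_i\pm{\rm i}\,a\,U_j$. A shift of the Majorana phase exchanges them, up to an overall phase. Writing $u$ for either one, we define
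\begin{equation}
\kappa(\delta)=\min_{\rm Majorana\ phase}|u_e\,u_\mu|\,,
\end{equation}
where $\delta$ is the Dirac phase.

This quantity controls the $\mu-e$ amplitudes. For any weights $f_k\geq0$, and with no assumption on the splitting between $M_1$ and $M_2$,
\begin{equation}
\Big|\sum_kf_k\,\Theta_{ek}\Theta^*_{\mu k}\Big|\;\geq\;
\sum_kf_k\left(\kappa\,\vartheta_k^2-\frac{9\,\bar m}{8M_k}\right).
\label{master}
\end{equation}
To see this, we use the general solution of the seesaw relation \cite{Casas}. Up to a phase for each column, it reads
\begin{equation}
\Theta_{1}=\sqrt{\frac{\bar m}{4M_1}}\left(e^{-{\rm i}\omega}u_++e^{{\rm i}\omega}u_-\right),\qquad
\Theta_{2}=\sqrt{\frac{\bar m}{4M_2}}\left(e^{-{\rm i}\omega}u_+-e^{{\rm i}\omega}u_-\right),
\end{equation}
with $\omega$ complex. Let $u$ be the vector with the larger coefficient, which is the same in both columns, and let $u'$ be the other. Up to a phase, $\Theta_k=\alpha_ku+\beta_ku'$ with $\alpha_k\geq|\beta_k|$ and $\alpha_k|\beta_k|=\bar m/(4M_k)$. The trace and each entry of $\Theta_k\Theta_k^\dagger-\alpha_k^2uu^\dagger$ then have modulus at most $2\alpha_k|\beta_k|+|\beta_k|^2\leq3\bar m/(4M_k)$. The triangle inequality and $\kappa\leq|u_eu_\mu|\leq1/2$ give (\ref{master}).

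The term $9\bar m/(8M_k)$ is below $2\times10^{-12}$, whereas experiments probe $\kappa\,\vartheta^2\sim10^{-5}$, and we drop it from now on. One-loop corrections to the light neutrino masses only rescale the $M_k$ in the seesaw relation \cite{LopezPavon}, so they affect only this term.

\subsection{Charged lepton flavour violation: the smallest $\mu-e$ coupling}

Up to the Majorana phases, the standard parametrisation is $U=R_{23}\Gamma R_{13}\Gamma^\dagger R_{12}$, with real rotations $R_{mn}$ and $\Gamma={\rm diag}(1,1,e^{{\rm i}\delta})$. The factor $\Gamma^\dagger$ commutes with $R_{12}$ and can be absorbed in the Majorana phases. Hence, up to an overall phase,
\begin{equation}
u_e=\xi_1\,,\qquad u_\mu=c_{23}\,\xi_2+s_{23}\,e^{{\rm i}\delta}\,\xi_3\,,\qquad \xi=R_{13}R_{12}\,w\,,
\label{xi}
\end{equation}
where $w=(0,-b,ae^{{\rm i}\psi})^T$ for NH and $w=(b,ae^{{\rm i}\psi},0)^T$ for IH. At fixed $\delta$, varying the Majorana phase makes $\psi$ cover the whole circle. The advantage of this form is that $\xi$ does not depend on $\delta$.

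For the numerical statements it is convenient to introduce the region
\begin{equation}
\begin{aligned}
0.286&\leq s_{12}^2\leq0.322\,,\qquad &0.0204&\leq s_{13}^2\leq0.0241\,,\\
0.44&\leq s_{23}^2\leq0.59\,,\qquad &0.0280&\leq\rho\leq0.0312\,.
\end{aligned}
\label{box}
\end{equation}
It contains the $3\sigma$ ranges, for both hierarchies, of the three global fits of December 2026: \cite{Bari}, \cite{Valencia} and \cite{NuFit7} (variant ATM-IC23).

\subsubsection*{Normal hierarchy.}
Define
\begin{equation}
\begin{aligned}
P&=c_{13}s_{12}b\,,\quad &T&=s_{23}(c_{13}a+s_{12}s_{13}b)\,,\quad &H&=s_{23}c_{13}a\,,\\
Q&=s_{13}a\,,\quad &S&=c_{12}c_{23}b\,,\quad &B&=(c_{12}c_{23}+s_{12}s_{13}s_{23})\,b\,,
\end{aligned}
\end{equation}
and $\lambda=B/(H-B)$. We assume $P>Q$ and $H>B$. Both hold in the region (\ref{box}), where $P/Q>1.39$ and $B/H<0.45$. The exact minimum over both phases is
\begin{equation}
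\min_\delta\kappa(\delta)=\min\big\{(P-Q)(T-S)\,,\;(P+Q)(H-B)\big\}\,,
\label{NHmin}
\end{equation}
and at fixed Dirac phase
\begin{equation}
\frac{|Te^{{\rm i}\delta}-S|}{\sqrt{(P-Q)^{-2}+\lambda^2/(PQ)}}\;\leq\;\kappa(\delta)\;\leq\;(P-Q)\,|Te^{{\rm i}\delta}-S|\,.
\label{NHdelta}
\end{equation}
For the best fit angles and masses, the two sides of (\ref{NHdelta}) differ by less than 4\% at every $\delta$.

To derive (\ref{NHmin}), note that
\begin{equation}
\xi=\big(Qe^{{\rm i}\psi}-P\,,\;-c_{12}b\,,\;c_{13}ae^{{\rm i}\psi}+s_{12}s_{13}b\big)^T.
\end{equation}
Thus $\epsilon=|u_e|$ covers the interval $[P-Q,P+Q]$, and $|\xi_3|^2=n^2-\epsilon^2$ with $n^2=1-c_{12}^2b^2$. Moreover $s_{23}|\xi_3|-S\geq H-B>0$. As $\delta$ varies at fixed $\psi$, $|u_\mu|$ therefore covers exactly the interval
\begin{equation}
s_{23}\sqrt{n^2-\epsilon^2}-S\;\leq\;|u_\mu|\;\leq\;s_{23}\sqrt{n^2-\epsilon^2}+S\,.
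\label{NHregion}
\end{equation}
It remains to minimise $\epsilon\,(s_{23}\sqrt{n^2-\epsilon^2}-S)$. Its second derivative, $s_{23}\,\epsilon\,(2\epsilon^2-3n^2)/(n^2-\epsilon^2)^{3/2}$, is negative. The minimum is then at an endpoint, $\psi=0$ or $\psi=\pi$, and these give the two entries of (\ref{NHmin}).

The upper bound in (\ref{NHdelta}) is the value of $|u_eu_\mu|$ at $\psi=0$. For the lower bound, put $\sigma=|e^{{\rm i}\psi}-1|$, so that $|u_e|^2=(P-Q)^2+PQ\,\sigma^2$. From (\ref{xi}),
\begin{equation}
e^{-{\rm i}\psi}u_\mu=He^{{\rm i}\delta}-e^{-{\rm i}\psi}\,b\,\big(c_{12}c_{23}-s_{12}s_{13}s_{23}e^{{\rm i}\delta}\big)\,.
\end{equation}
The last term has modulus at most $B$. Hence $|u_\mu|\geq H-B$, and the right-hand side differs from its value at $\psi=0$ by at most $B\sigma$. It follows that
\begin{equation}
|Te^{{\rm i}\delta}-S|\leq|u_\mu|+B\sigma\leq|u_\mu|\,(1+\lambda\sigma)
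\leq|u_\mu|\,|u_e|\,\sqrt{\frac{1}{(P-Q)^2}+\frac{\lambda^2}{PQ}}\,,
\end{equation}
where the last step is the Cauchy--Schwarz inequality. This proves (\ref{NHdelta}).

\subsubsection*{Inverted hierarchy.}
We assume $c_{12}b>s_{12}a$, which holds in (\ref{box}), and define
\begin{equation}
t_0=\frac{c_{12}a-s_{12}b}{c_{12}b+s_{12}a}\,,\qquad
t_1=\frac{c_{12}a+s_{12}b}{c_{12}b-s_{12}a}\,,\qquad
\zeta=s_{13}\tan\theta_{23}\,,\qquad
g(t)=\frac{t-\zeta}{1+t^2}\,.
\end{equation}
The product $u_eu_\mu$ vanishes for some choice of the phases if and only if $t_0\leq\zeta\leq t_1$. For $\zeta<t_0$, the exact minimum is
\begin{equation}
\min_\delta\kappa(\delta)=c_{13}c_{23}\,\min\{g(t_0),\,g(t_1)\}\,,
\label{IHmin}
\end{equation}
and at fixed Dirac phase
\begin{equation}
\kappa(\delta)\geq c_{13}c_{23}\,\min\left\{\frac{d}{1+(\zeta+d)^2}\,,\;g(t_1)\right\},\qquad
d=\frac{t_1+t_0}{2}-\left|\frac{t_1-t_0}{2}+\zeta e^{{\rm i}\delta}\right|.
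\label{IHdelta}
\end{equation}

Indeed, in this case $\xi=(c_{13}p,\,q,\,-s_{13}p)^T$, with $p=c_{12}b+s_{12}ae^{{\rm i}\psi}\neq0$ and $q=c_{12}ae^{{\rm i}\psi}-s_{12}b$. Since $|p|^2+|q|^2=1$, in terms of $z=q/p$ we have
\begin{equation}
|u_e|=\frac{c_{13}}{\sqrt{1+|z|^2}}\,,\qquad
|u_\mu|=\frac{c_{23}\,|z-\zeta e^{{\rm i}\delta}|}{\sqrt{1+|z|^2}}\,.
\label{IHregion}
\end{equation}
The map $e^{{\rm i}\psi}\mapsto z$ is a M\"obius transformation with real coefficients, which sends $1$ to $t_0$ and $-1$ to $-t_1$. Therefore $z$ runs over the circle with diameter $[-t_1,t_0]$, and $t=|z|$ covers $[t_0,t_1]$.

At fixed $z$, the minimum of $|u_eu_\mu|$ over $\delta$ is $c_{13}c_{23}|g(t)|$, which gives the criterion for a zero. For $t>\zeta$ the function $g$ first increases and then decreases, so its minimum on an interval is at an endpoint. This proves (\ref{IHmin}).

For $\zeta<t_0$ the point $\zeta e^{{\rm i}\delta}$ lies inside the circle, at distance $d$ from it. If $t\leq\zeta+d$, then $|z-\zeta e^{{\rm i}\delta}|/(1+t^2)\geq d/(1+(\zeta+d)^2)=g(\zeta+d)$. If $\zeta+d<t\leq t_1$, the same ratio is at least $g(t)\geq\min\{g(\zeta+d),g(t_1)\}$. This proves (\ref{IHdelta}).

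For $m_1=m_2$, the threshold $\zeta=t_0$ reduces to the condition on $\theta_{13}$ found at $\delta=0$ in \cite{Ibarra,Molinaro}. Before the JUNO measurement of $\theta_{12}$, the mixing angles still allowed it to be reached. For example, the $3\sigma$ value $s_{12}^2=0.345$ of \cite{NuFit6} (variant IC19) gives $t_0=0.163$, below the best fit $\zeta=0.169$. Only the information on $\delta$ spoke against the cancellation.

This is no longer so. The quantity $t_0$ decreases with $\theta_{12}$ and increases with $\rho$, while $\zeta$ increases with $\theta_{13}$ and $\theta_{23}$. Evaluating both at the least favourable corner of (\ref{box}), we find
\begin{equation}
t_0>0.1876\,,\qquad\zeta<0.1863\,.
\label{closed}
\end{equation}
Together with (\ref{NHmin}), this shows that {\it for either hierarchy, no choice of the CP phases makes $u_eu_\mu$ vanish anywhere in the region} (\ref{box}).

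\subsubsection*{Numerical values.}
Table~\ref{tab1} gives lower bounds on $\kappa$ for the fit of \cite{Bari}. In the $2\sigma$ and $3\sigma$ columns all parameters vary independently over their ranges. This is conservative, since the region $\Delta\chi^2\leq N^2$ of each hierarchy is contained in the product of the $N\sigma$ ranges.

For NH we bound $P$, $Q$, $T$, $S$, $H$ and $B$ by taking each factor at the appropriate end of its range. At $2\sigma$ we use (\ref{NHdelta}). The quantity $T^2+S^2-2TS\cos\delta$ can only decrease if we first raise $\cos\delta$, then lower $T$, and then raise $S$ to the tabulated values, because $S_{\max}<T_{\min}(\cos\delta)_{\max}$. At $3\sigma$ we use (\ref{NHmin}), whose second entry exceeds 0.1, so no information on $\delta$ is needed.

For IH we use (\ref{IHdelta}), where $g(t_1)>0.16$ in every column. The distance $d$ increases with $t_0$ and $t_1$, because the disc grows. It decreases with $\cos\delta$ and, once $\cos\delta$ is set to its positive maximum, with $\zeta$. Finally, $d/(1+(\zeta+d)^2)$ decreases with $\zeta$ and increases with $d$ for $d<1$.

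\begin{table}[t]
\caption{Oscillation parameters from \cite{Bari}, intermediate quantities and the resulting lower bounds on $\kappa$.\label{tab1}}
\begin{center}
\begin{tabular}{llccc}
\hline
 & & best fit & $2\sigma$ & $3\sigma$\\
\hline
NH & $10^2\rho$ & 2.975 & 2.881--3.065 & 2.833--3.111\\
 & $s_{12}^2$ & 0.3047 & 0.2940--0.3160 & 0.2888--0.3217\\
 & $10^2s_{13}^2$ & 2.218 & 2.106--2.328 & 2.049--2.384\\
 & $s_{23}^2$ & 0.4908 & 0.4557--0.5594 & 0.4439--0.5735\\
 & $\cos\delta$ & $-0.834$ & $\leq0.446$ & not used\\
 & $P-Q$ & 0.0718 & $\geq0.0630$ & $\geq0.0586$\\
 & $T$ & 0.662 & $\geq0.635$ & $\geq0.626$\\
 & $S$ & 0.228 & $\leq0.240$ & $\leq0.244$\\
 & $PQ$ & 0.0288 & $\geq0.0273$ & not used\\
 & $\lambda$ & 0.643 & $\leq0.752$ & not used\\
 & $\kappa\geq$ & {\bf 0.059} & {\bf 0.034} & {\bf 0.022}\\
\hline
IH & $10^2\rho$ & 2.954 & 2.858--3.053 & 2.811--3.108\\
 & $s_{12}^2$ & 0.3036 & 0.2928--0.3150 & 0.2876--0.3208\\
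 & $10^2s_{13}^2$ & 2.228 & 2.118--2.338 & 2.063--2.393\\
 & $s_{23}^2$ & 0.5446 & 0.4546--0.5716 & 0.4408--0.5819\\
 & $\cos\delta$ & 0.053 & $\leq0.678$ & $\leq0.874$\\
 & $t_0$ & 0.2085 & $\geq0.1955$ & $\geq0.1890$\\
 & $t_1$ & 4.98 & 4.69--5.33 & 4.56--5.52\\
 & $\zeta$ & 0.1632 & $\leq0.1767$ & $\leq0.1825$\\
 & $d$ & 0.194 & $\geq0.0721$ & $\geq0.0278$\\
 & $c_{13}c_{23}$ & 0.6673 & $\geq0.6468$ & $\geq0.6388$\\
 & $\kappa\geq$ & {\bf 0.114} & {\bf 0.043} & {\bf 0.017}\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Charged lepton flavour violation: $\mu\to e\,\gamma$ and $\mu-e$ conversion}

The present 90\% CL limits are ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$ from MEG~II \cite{MEGII} and ${\rm CR(Au)}<7\times10^{-13}$ for conversion in gold from SINDRUM~II \cite{SINDRUM}. We show below that they imply
\begin{align}
y&<3.09\times10^{-3}/\sqrt{\kappa} &&{\rm for}\quad M_1\simeq M_2=100~{\rm GeV}\,,\label{ybound}\\
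{\rm Tr}\,\eta&<6.57\times10^{-6}/\kappa &&{\rm for}\quad M_{1,2}\gg M_W\,.\label{etabound}
\end{align}

With $x_k=M_k^2/M_W^2$, the one-loop rates of \cite{Alonso} (eqs.~(3.3), (3.4), (3.6) and the appendix) can be written as
\begin{align}
{\rm BR}(\mu\to e\gamma)&=\frac{3\alpha}{2\pi}\,\Big|\sum_k\Theta_{ek}\Theta^*_{\mu k}\,G(x_k)\Big|^2,\label{BR}\\
{\rm CR}&=C\,\Big|\sum_k\Theta_{ek}\Theta^*_{\mu k}\,A(x_k)\Big|^2,\qquad
C=\frac{2G_F^2\alpha_W^2m_\mu^5}{(4\pi)^2\,\Gamma_{\rm capt}}\,,\label{CR}\\
A&=V^{(p)}\big[4s_W^2F_\gamma+(1-4s_W^2)F_Z+7F_B\big]+V^{(n)}\big[2F_B-F_Z\big]+\frac{s_W^2D}{2e}\,G\,.
\end{align}
Here $F_Z$ is the complete $Z$ penguin at this order, and the $u$ and $d$ quark boxes are $4F_B$ and $-F_B$. We neglect the CKM-suppressed top quark box. We also neglect terms of relative order $\vartheta^2x_k$ in (\ref{CR}), which we use only for $M_k\leq m_h$. The loop functions are
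\begin{equation}
\begin{aligned}
G&=-\frac{x(2x^2+5x-1)}{4(1-x)^3}-\frac{3x^3\ln x}{2(1-x)^4}
 &&=\tfrac32\,x\,(I_1-2I_2+I_3)\,,\\
F_\gamma&=\frac{x(7x^2-x-12)}{12(1-x)^3}-\frac{x^2(12-10x+x^2)\ln x}{6(1-x)^4}
 &&=-\tfrac16\,x\,(I_0+7I_1-5I_2-3I_3)\,,\\
F_Z&=-\frac{5x}{2(1-x)}-\frac{x(2+3x)\ln x}{2(1-x)^2}
 &&=\tfrac12\,x\,(5I_1-3I_0)\,,\\
F_B&=\frac{x}{1-x}+\frac{x\ln x}{(1-x)^2}
 &&=-x\,I_1\,,
\end{aligned}
\end{equation}
where $I_n=\int_0^1t^n\,{\rm d}t/(1-t+tx)$. The second forms follow from $I_0=\ln x/(x-1)$ and $(1-x)I_{n+1}=I_n-1/(n+1)$.

For gold, $V^{(p)}=0.0974$, $V^{(n)}=0.146$, $D=0.189$ and $\Gamma_{\rm capt}=13.07\times10^6\,{\rm s}^{-1}$ \cite{Alonso,Kitano}. We take $M_W=80.37$ GeV, $s_W^2=0.231$, $e=0.3028$ and $\alpha_W=\sqrt2\,G_FM_W^2/\pi$. Then $C=3.03\times10^{-3}$ and $A(x)=-xJ(x)$, with
\begin{equation}
J(x)=\int_0^1\frac{W(t)\,{\rm d}t}{1-t+tx}\,,\qquad
W(t)=-0.1929+1.3172\,t+0.1413\,t^2-0.1531\,t^3\,.
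\label{J}
\end{equation}
The function $G$ is positive, since its integrand is proportional to $t(1-t)^2$. We show in section~\ref{secH} that $J$ is positive for masses between $M_W$ and $m_h$. Applying (\ref{master}) to (\ref{BR}) and (\ref{CR}) then gives
\begin{equation}
\kappa\sum_k\vartheta_k^2\,G(x_k)<6.57\times10^{-6}\,,\qquad
\kappa\sum_k\vartheta_k^2\,x_kJ(x_k)<1.52\times10^{-5}\,.
\label{two}
\end{equation}

Since $G\to1/2$ at large $x$, the first inequality gives (\ref{etabound}). At 100 GeV we have $x=1.548$ and $(I_0,I_1,I_2,I_3)=(0.7973,\,0.3697,\,0.2377,\,0.1745)$, so that $G=0.160$ and $J=0.340$. The second inequality becomes $\kappa\,\vartheta^2<2.89\times10^{-5}$, which is (\ref{ybound}). The first gives $\kappa\,\vartheta^2<4.11\times10^{-5}$. If one prefers to avoid nuclear input, MEG~II alone thus yields limits on $y$ that are weaker by a factor 1.2.

At the best fit point, eq.~(\ref{ybound}) gives $y<0.013$ (NH) and $y<0.0092$ (IH) for every Majorana phase, against the estimate $y\lesssim0.026$ of \cite{Molinaro}. A factor 1.7 of this gain comes from replacing the 2013 MEG limit by the conversion limit. Note that limits which treat the $\mu\to e\gamma$ constraint as independent of the mass \cite{DasOkada,Blennow} cannot be carried over to 100 GeV, where $G$ is a third of its asymptotic value.

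At large masses the $2\sigma$ entries of Table~\ref{tab2} are below (\ref{old}) by factors of about 1.5 (NH) and 4 (IH). Our limits combine a 90\% CL rate limit with the worst case over the oscillation ranges. They are not calibrated confidence intervals, so this comparison is approximate. With the older limit ${\rm BR}(\mu\to e\gamma)<4.2\times10^{-13}$ used in \cite{Blennow}, we would obtain about $3.2\times10^{-4}$ and $2.6\times10^{-4}$. The gain for NH is therefore due to MEG~II. For IH, a further factor of more than two comes from the lower bound on $\kappa$ that the new oscillation data provide.

\begin{table}[t]
\caption{Upper limits, rounded upwards. They hold for every Majorana phase and for all oscillation parameters in the corresponding column of Table~\ref{tab1}. Nuclear and higher-loop uncertainties are not included.\label{tab2}}
\begin{center}
\small
\begin{tabular}{llcccccc}
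\hline
 & & \multicolumn{3}{c}{NH} & \multicolumn{3}{c}{IH}\\
 & $M_{1,2}$ & best fit & $2\sigma$ & $3\sigma$ & best fit & $2\sigma$ & $3\sigma$\\
\hline
$y$ & 100 GeV & 0.013 & 0.017 & 0.021 & 0.0092 & 0.015 & 0.024\\
${\rm BR}(h\to\nu N)$ [\%] & 100 GeV to $m_h$ & 1.3 & 2.2 & 3.4 & 0.67 & 1.8 & 4.3\\
${\rm BR}(h\to\nu N)$ [\%] & $M_W$ to $m_h$ & 2.4 & 4.1 & 6.2 & 1.3 & 3.3 & 7.9\\
$10^4\,{\rm Tr}\,\eta$ & $\gg M_W$ & 1.2 & 2.0 & 3.0 & 0.58 & 1.6 & 3.9\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Non-standard Higgs decay: $h\to\nu\,N$}\label{secH}

Let both heavy masses lie between $M_W$ and $m_h=125.2$ GeV. The width summed over all final states is \cite{Chen,Cely}
\begin{equation}
\Gamma(h\to\nu N)=\frac{m_h}{16\pi v^2}\sum_kM_k^2\,\vartheta_k^2\left(1-\frac{M_k^2}{m_h^2}\right)^2.
\end{equation}
We denote by $r$ its ratio to the SM width of 4.1 MeV, so that ${\rm BR}(h\to\nu N)=r/(1+r)$. The conversion limit implies
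\begin{equation}
r<\frac{1.44\times10^{-3}}{\kappa}\quad(M_{1,2}\geq M_W)\,,\qquad
r<\frac{7.6\times10^{-4}}{\kappa}\quad(M_{1,2}\geq100~{\rm GeV})\,.
\label{rbound}
\end{equation}

To derive these bounds, put $x_h=m_h^2/M_W^2=2.427$ and write
\begin{equation}
r=129.6\sum_k\vartheta_k^2\,x_kJ(x_k)\,\Phi(x_k)\,,\qquad
\Phi(x)=\frac{(1-x/x_h)^2}{J(x)}\,.
\label{rPhi}
\end{equation}
From $J(1)=0.4745$ and $J(1.548)=0.340$ we get $\Phi=0.7285$ at $M_W$ and $\Phi=0.3855$ at 100 GeV. Thus (\ref{rbound}) follows from (\ref{two}), provided that $J$ is positive and $\Phi$ is decreasing on $[1,x_h]$.

The polynomial $W$ is increasing on $[0,1]$, with $W(0)>-0.193$ and $W(0.15)>0$. For $x\geq1$ the denominator in (\ref{J}) is at least one, so
\begin{equation}
-J'(x)\leq\int_0^1t\,\max\{W,0\}\,{\rm d}t\leq\int_0^1t\,W\,{\rm d}t+0.193\,\frac{0.15^2}{2}<0.35\,,
\end{equation}
where we used $\int_0^1t\,W\,{\rm d}t=0.3473$. Hence $J(x)\geq J(x_0)-0.35\,(x-x_0)$ for $x\geq x_0\geq1$. Taking $x_0=1$ on $[1,1.548]$ and $x_0=1.548$ on $[1.548,x_h]$, we find in both cases
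\begin{equation}
2J(x)>0.35\,(x_h-x)\geq-(x_h-x)\,J'(x)\,.
\end{equation}
The first inequality gives $J>0$, and the two together give $\Phi'\leq0$, as required.

The argument can be reversed to give a guaranteed conversion rate. For aluminium, $V^{(p)}=0.0161$, $V^{(n)}=0.0173$, $D=0.0362$ and $\Gamma_{\rm capt}=0.7054\times10^6\,{\rm s}^{-1}$ \cite{Alonso,Kitano}. These give $C=0.0562$ and $J(1.548)=0.0528$. Eliminating $\vartheta^2$ between (\ref{master}), (\ref{CR}) and (\ref{rPhi}), we obtain
\begin{equation}
{\rm CR(Al)}\geq5.4\times10^{-7}\,\kappa^2\,r^2\qquad{\rm for}\quad M_1\simeq M_2=100~{\rm GeV}\,.
\end{equation}
At this mass, a Higgs branching ratio of only $10^{-3}$ requires ${\rm CR(Al)}>1.5\times10^{-16}$, for either hierarchy and throughout the $3\sigma$ ranges of Table~\ref{tab1}. The Mu2e and COMET experiments aim at sensitivities of $10^{-16}$ or better.

\section{Conclusions}

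In the type I seesaw model with two right-handed neutrinos, the ratio of the $\mu-e$ mixing to the total heavy neutrino mixing has a lower bound $\kappa$ that depends only on oscillation parameters. We have obtained its exact minimum over the CP phases, eqs.~(\ref{NHmin}) and (\ref{IHmin}), and bounds at fixed Dirac phase, eqs.~(\ref{NHdelta}) and (\ref{IHdelta}). With present data $\kappa$ is positive for both hierarchies and all phases. The cancellation that allowed the inverted hierarchy to escape the muon limits is no longer available.

For oscillation parameters in their $2\sigma$ ranges, the estimate $y\lesssim0.026$ at 100 GeV is replaced by the limits $y<0.017$ (NH) and $y<0.015$ (IH). The branching ratio of $h\to\nu N$ is below 4.1\% for heavy masses above $M_W$, and below 2.2\% above 100 GeV. At large masses, ${\rm Tr}\,\eta<2.0\times10^{-4}$ (NH) and $1.6\times10^{-4}$ (IH). New muon limits can be included by rescaling (\ref{two}), and new oscillation data by evaluating the same formulae.

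These results require that $N_{1,2}$ be the only source of the light neutrino masses. With a third right-handed neutrino the electron or the muon coupling can vanish, and muon data alone then give no such limits.

\section*{References}
\begin{thebibliography}{99}
\bibitem{seesaw} Minkowski P 1977 {\it Phys. Lett.} B {\bf 67} 421; Mohapatra R N and Senjanovi\'c G 1980 {\it Phys. Rev. Lett.} {\bf 44} 912
\bibitem{Pilaftsis} Pilaftsis A 1992 {\it Z. Phys.} C {\bf 55} 275
\bibitem{Chen} Chen J H, He X G, Tandean J and Tsai L H 2010 arXiv:1001.5215
\bibitem{Dev} Dev P S B, Franceschini R and Mohapatra R N 2012 arXiv:1207.2756
\bibitem{Cely} Garcia Cely C, Ibarra A, Molinaro E and Petcov S T 2012 arXiv:1208.3654
\bibitem{Raidal} Raidal M, Strumia A and Turzy\'nski K 2004 arXiv:hep-ph/0408015
\bibitem{Gavela} Gavela M B, Hambye T, Hern\'andez D and Hern\'andez P 2009 arXiv:0906.1461
\bibitem{Ibarra} Ibarra A, Molinaro E and Petcov S T 2011 arXiv:1103.6217
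\bibitem{Molinaro} Molinaro E 2013 arXiv:1303.5856
\bibitem{Dinh} Dinh D N, Ibarra A, Molinaro E and Petcov S T 2012 arXiv:1205.4671
\bibitem{Ruchayskiy} Ruchayskiy O and Ivashko A 2011 arXiv:1112.3319
\bibitem{Caputo} Caputo A {\it et al.} 2016 arXiv:1611.05000
\bibitem{Bondarenko} Bondarenko K {\it et al.} 2021 arXiv:2101.09255
\bibitem{Drewes} Drewes M, Klari\'c J and L\'opez-Pav\'on J 2022 arXiv:2207.02742
\bibitem{DasOkada} Das A and Okada N 2017 arXiv:1702.04668
\bibitem{Penedo} Penedo J T, Petcov S T and Yanagida T T 2017 arXiv:1712.09922
\bibitem{Okawa} Okawa T and Petcov S T 2026 arXiv:2610.21886
\bibitem{Blennow} Blennow M, Fern\'andez-Mart\'inez E, Hern\'andez-Garc\'ia J, L\'opez-Pav\'on J, Marcano X and Naredo-Tuero D 2023 arXiv:2306.01040
\bibitem{Alonso} Alonso R, Dhen M, Gavela M B and Hambye T 2012 arXiv:1209.2679
\bibitem{Casas} Casas J A and Ibarra A 2001 arXiv:hep-ph/0103065; Ibarra A and Ross G G 2003 arXiv:hep-ph/0312138
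\bibitem{LopezPavon} L\'opez-Pav\'on J, Molinaro E and Petcov S T 2015 arXiv:1506.05296
\bibitem{Bari} Capozzi F, Lisi E, Marcone F and Marrone A 2026 arXiv:2612.34662
\bibitem{Valencia} Beccaria M, Forero D V, Mart\'inez-Mirav\'e P, Ternes C A, T\'ortola M and Valle J W F 2026 arXiv:2612.18488
\bibitem{NuFit7} Esteban I {\it et al.} 2026 arXiv:2612.27390
\bibitem{NuFit6} Esteban I {\it et al.} 2024 arXiv:2410.05380
\bibitem{MEGII} MEG II Collaboration 2025 {\it Eur. Phys. J.} C {\bf 85}, doi:10.1140/epjc/s10052-025-14906-3
\bibitem{SINDRUM} Bertl W {\it et al.} (SINDRUM II Collaboration) 2006 {\it Eur. Phys. J.} C {\bf 47} 337
\bibitem{Kitano} Kitano R, Koike M and Okada Y 2002 arXiv:hep-ph/0203110
\end{thebibliography}

\end{document}
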